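\documentclass[12pt]{amsart}

\usepackage{geometry}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\wh}{\widehat}
\newcommand{\Lap}{\Delta}
\newcommand{\pr}{\partial}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\numberwithin{equation}{section}

\begin{document}

\title[Sharpness of the Choi--Wang estimate]{Sharpness of the Choi--Wang eigenvalue estimate in closed manifolds of positive Ricci curvature}
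\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For every $n\geq 2$ and every $\lambda>n/2$ we construct a smooth metric on $S^{n+1}$ with $\Ric>n$ which contains an embedded minimal $n$-sphere with first Laplace eigenvalue $\lambda$. The lower bound $n/2$ of Choi and Wang is therefore optimal in each of these dimensions. The same holds for hemispheres with minimal boundary, where Zhu had found examples with first eigenvalue slightly below $n$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma^n$ be a closed minimal hypersurface in a Riemannian manifold $M^{n+1}$, and let $\lambda_1(\Sigma)$ be the least nonzero eigenvalue of its Laplacian. A basic question is how much the curvature of $M$ says about $\lambda_1(\Sigma)$. In the unit sphere the coordinate functions restrict to eigenfunctions with eigenvalue $n$, and Problem 100 of Yau's list \cite{yau} predicts that embeddedness excludes anything smaller:

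\begin{conjecture}[Yau]
\label{conj:yau}
Every closed embedded minimal hypersurface $\Sigma^n$ of the round unit sphere $S^{n+1}$ has $\lambda_1(\Sigma)=n$.
\end{conjecture}

Choi and Wang \cite{CW} obtained half of this value from a bound on the Ricci curvature alone. We state their result without the orientability hypotheses, which were removed by Choi and Schoen \cite{CS}.

\begin{theorem}[Choi--Wang]
\label{thm:cw}
If $(M^{n+1},g)$ is closed and $\Ric_g\geq kg$ with $k>0$, then every closed embedded minimal hypersurface $\Sigma\subset M$ has $\lambda_1(\Sigma)\geq k/2$.
\end{theorem}

\begin{remark}
\label{rmk:cw}
Suppose that $\Sigma$ bounds a domain $\Omega$, and let $u$ be the harmonic extension to $\Omega$ of a first eigenfunction $\phi_1$. Reilly's formula \cite{reilly} gives
\[
(2\lambda_1-k)\int_\Omega|\nabla u|^2\geq\int_\Omega|\nabla^2u|^2+\int_\Sigma A(\wh\nabla\phi_1,\wh\nabla\phi_1),
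\]
where $A$ is the second fundamental form and $\wh\nabla$ is the gradient on $\Sigma$. The estimate thus applies to any compact manifold with minimal boundary for which the last integral is nonnegative; in a closed manifold one of the two sides of $\Sigma$ has this property. The estimate is in fact strict, since positive Ricci curvature prevents $\nabla u$ from being parallel.
\end{remark}

In the round sphere, Theorem \ref{thm:cw} has been improved by amounts depending on $\max_\Sigma|A|$ by Duncan, Sire and Spruck \cite{DSS}, and subsequently in \cite{JTZ,zhao,yu}. A recent preprint of Chen \cite{chen} establishes Conjecture \ref{conj:yau} when $|A|$ is constant. Our concern is with general ambient metrics, for which Zhu \cite{zhu} put forward the following statement as a test of the method:

\begin{conjecture}
\label{conj:ric}
Under the hypotheses of Theorem \ref{thm:cw}, one has $\lambda_1(\Sigma)\geq k$.
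\end{conjecture}

This is true for $n=1$, by a theorem of Toponogov \cite{top}. For $n\geq2$ Zhu left the closed case open, but disproved the version with boundary:

\begin{theorem}[Zhu]
\label{thm:zhu}
For $n\geq2$ the hemisphere $S^{n+1}_+$ carries a metric with $\Ric_g\geq ng$ whose boundary $\Sigma$ is minimal and satisfies $\lambda_1(\Sigma)<n$ and $\int_\Sigma A(\wh\nabla\phi_1,\wh\nabla\phi_1)>0$.
\end{theorem}

Li and Zhao \cite{LZ} have recently modified Zhu's deformation so that the boundary is strictly convex instead of minimal. One expects doubling and smoothing to turn their metrics into closed counterexamples to Conjecture \ref{conj:ric}. However, both constructions are small perturbations of the round metric, and they lower $\lambda_1$ below $n$ only by an unspecified small amount. They do not locate the best constant between $n/2$ and $n$.

In this paper we show that the best constant is the one found by Choi and Wang, even when the ambient manifold and the hypersurface are both spheres. Our main theorem is the following:

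\begin{theorem}
\label{thm:main}
Let $n\geq2$ and $\lambda>n/2$. Then there are a smooth metric $g$ on the sphere $S^{n+1}$ and a smoothly embedded $n$-sphere $\Sigma\subset S^{n+1}$ such that:
\begin{itemize}
\item $\Ric_g>ng$ everywhere.
\item $\Sigma$ is minimal in $(S^{n+1},g)$.
\item $\lambda_1(\Sigma)=\lambda$, and this eigenvalue is simple.
\end{itemize}
\end{theorem}

Cutting along $\Sigma$ leads to the optimal form of Theorem \ref{thm:zhu}:

\begin{corollary}
\label{cor:hemi}
Let $n\geq2$ and $\lambda>n/2$. Then $S^{n+1}_+$ carries a smooth metric with $\Ric_g>ng$ whose boundary $\Sigma$ is minimal, has simple first eigenvalue $\lambda_1(\Sigma)=\lambda$, and satisfies $\int_\Sigma A(\wh\nabla\phi_1,\wh\nabla\phi_1)>0$.
\end{corollary}

By Remark \ref{rmk:cw}, both statements are false for every $\lambda\leq n/2$. In particular, no bound $\lambda_1\geq n/2+c(n)$ with $c(n)>0$ follows from $\Ric\geq n$, even by an argument that uses both sides of $\Sigma$. Our metrics are highly collapsed, so they do not bear on the truth of Conjecture \ref{conj:yau}. Nor do we address the best constant for convex boundaries, which is asked for in \cite{LZ}.

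We now describe the construction and the plan of the paper. The starting point is a cylinder $Y\times\RR$ over a positively curved sphere of revolution $Y$. It contains periodic minimal hypersurfaces of revolution, made of nearly horizontal sheets joined by necks alternately near the two poles of $Y$; for round $Y$ these appear in Pedrosa and Ritor\'e \cite{PR}. The size of the necks is measured by a conserved flux. This material is collected in Section \ref{sec:prelim}.

To make the Ricci curvature positive along the axis, the cross-sections must shrink, and this makes the flux decay. In Section \ref{sec:def} we restore the lost flux in each period by a small volume-preserving oscillation of the cross-section. The oscillation has a cost in Ricci curvature. The outcome is an upper bound for $\lambda_1$ in terms of the ratio of this cost to the square of the flux gained. Paths of Ricci-positive metrics with a fixed volume form were used to build Ricci-nonnegative metrics by Colding and Naber \cite{CN}; here we need the exact leading term of the cost.

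The proof of Theorem \ref{thm:main} is completed in Section \ref{sec:main}, in two steps. The first is an explicit choice of $Y$, with very blunt ends, and of an oscillation that follows the necks, for which the upper bound approaches $n/2$. The second is to close up the hypersurface by a shooting argument in the tradition of Hsiang \cite{hsiang}, and the ambient manifold by Perelman's gluing theorem. The resulting spheres resemble in shape those found in elongated ellipsoids by Bettiol and Piccione \cite{BP}.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Riemannian geometry}

Throughout, $n\geq2$. The second fundamental form of a boundary is $A(X,X')=g(\nabla_X\nu,X')$ with $\nu$ the outward unit normal, so that it is positive for a Euclidean ball. Hats denote quantities intrinsic to $\Sigma$. Dots denote derivatives in the variable $z$.

Let $G_0=N^2dz^2+g_z$ be a metric on $Y^n\times\RR$, where $N$ is a positive function and $g_z$ is a family of metrics on $Y$. The slices have unit normal $e_0=N^{-1}\pr_z$ and shape operator $S=(2N)^{-1}g_z^{-1}\pr_zg_z$. When $\tr S\equiv0$, the Gauss, Codazzi and Riccati equations give, for $X$ tangent to $Y$,
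\begin{equation}
\label{eq:slices}
\begin{aligned}
\Ric_{G_0}(e_0,e_0)&=-|S|^2-N^{-1}\Lap_{g_z}N,\\
\Ric_{G_0}(e_0,X)&=(\dv_{g_z}S)(X),\\
\Ric_{G_0}(X,X)&=\Ric_{g_z}(X,X)-N^{-1}g_z((\pr_zS)X,X)-N^{-1}\nabla^2_{g_z}N(X,X).
\end{aligned}
\end{equation}
For a conformal metric $G=e^{2\omega}G_0$ we have (see \cite{besse})
\begin{equation}
\label{eq:conf}
\Ric_G=\Ric_{G_0}-(n-1)(\nabla^2\omega-d\omega\otimes d\omega)-\big(\Lap\omega+(n-1)|d\omega|^2\big)G_0.
\end{equation}
Given a positive function $R(z)$ we always write $\beta=-\dot R/R$. For a fixed metric $g_Y$ on $Y$, it follows that $G=R^2(dz^2+g_Y)$ has
\begin{equation}
\label{eq:warp}
\Ric_G=n\dot\beta\,dz^2+\Ric_Y+\big(\dot\beta-(n-1)\beta^2\big)g_Y.
\end{equation}

We use Perelman's gluing theorem \cite{perelman} in the following form, for which see Reiser and Wraith \cite[Theorem A and Corollary B]{RW}.

\begin{theorem}[Perelman]
\label{thm:glue}
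Let $M_1,M_2$ be compact Riemannian manifolds with $\Ric>k$ whose boundaries are identified by an isometry. If the sum of the two second fundamental forms is positive definite, then $M_1\cup M_2$ carries a smooth metric with $\Ric>k$ that agrees with the given metrics outside an arbitrarily small neighbourhood of the common boundary.
\end{theorem}

\subsection{Spheres of revolution}

By a \emph{cross-section} we mean a sphere $Y=S^n$ with a smooth metric of positive sectional curvature of the form
\[
g_Y=dx^2+r(x)^2g_{S^{n-1}},\qquad -\ell\leq x\leq\ell,
\]
where $r$ is even and the curvature is constant near the poles $x=\pm\ell$. On $(-\ell,\ell)$ we then have $r''<0$ and $|r'|<1$, and $\pr_x$ is an eigenvector of $\Ric_Y$ with eigenvalue
\[
\rho=-(n-1)r''/r>0.
\]
We let $w$ be a fixed positive multiple of $r^{n-1}$, and set $V=\int_{-\ell}^\ell w\,dx$. Note that $xw'(x)<0$ for $0<|x|<\ell$.

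\begin{lemma}
\label{lem:cap}
Every cross-section $Y$ is isometric to the boundary of a Riemannian ball $B^{n+1}$ with positive Ricci curvature and positive definite second fundamental form.
\end{lemma}

\begin{proof}
The map $(x,\theta)\mapsto\big(r(x)\theta,\int_0^x\sqrt{1-r'^2}\big)$ embeds $Y$ isometrically in $\RR^{n+1}$ with positive principal curvatures. The convex body $B$ that it bounds therefore has a smooth defining function $\psi$ with negative definite Hessian. By (\ref{eq:conf}), multiplying the Euclidean metric by $e^{2t\psi}$ with $t>0$ small makes the Ricci curvature positive. This leaves the boundary metric unchanged and keeps the boundary strictly convex.
\end{proof}

For each $Y$ we fix such a ball, and a constant $\beta_0>0$ so small that
\begin{equation}
\label{eq:beta0}
A_{\pr B}\geq2\beta_0\,g_Y\qquad\text{and}\qquad\Ric_Y\geq n\beta_0^2\,g_Y.
\end{equation}

\subsection{Minimal hypersurfaces of revolution}
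\label{sec:rev}

We will consider $O(n)$-invariant metrics on $Y\times\RR$ of the form
\begin{equation}
\label{eq:G}
G=R(z)^2\left(N^2dz^2+e^{-2U}dx^2+e^{2U/(n-1)}r^2g_{S^{n-1}}\right),
\end{equation}
where $N>0$ and $U$ are smooth invariant functions and $U$ vanishes near the poles. Put $b=Ne^U$. Up to a constant factor, the area of a hypersurface $\{x=x(z)\}$ is
\begin{equation}
\label{eq:area}
\int\mathcal{L}\,dz,\qquad\mathcal{L}=R^nw\sqrt{b^2+\dot x^2}.
\end{equation}
Since its mean curvature is an invariant function, the hypersurface is minimal exactly when $x(z)$ solves the Euler--Lagrange equation of $\mathcal{L}$. We define its \emph{flux} to be
\[
\Phi=\frac{wb^2}{\sqrt{b^2+\dot x^2}}.
\]
Then $R^n\Phi=\mathcal{L}-\dot x\,\pr_{\dot x}\mathcal{L}$, whose derivative along a solution is $\pr_z\mathcal{L}$. Hence
\begin{equation}
\label{eq:flux}
\dot\Phi=-n\beta\,\frac{w\dot x^2}{\sqrt{b^2+\dot x^2}}+\Phi\,\pr_z\log b.
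\end{equation}

For the product metric, where $R=N=1$ and $U=0$, the equation is $\ddot x=(1+\dot x^2)w'/w$ and the flux is constant. Given $0<F<w(0)$, let $x_F$ be the solution with flux $F$, $x_F(0)=0$ and $\dot x_F(0)>0$. It oscillates between the two roots of $w=F$. We denote its least period by $L$, so that $\dot x_F$ first vanishes at $z=L/4$. Set
\begin{equation}
\label{eq:mJT}
m=\int_0^Lw(x_F)\sqrt{1+\dot x_F^2}\,dz,\qquad J=\int_0^L\frac{w(x_F)\,\dot x_F^2}{\sqrt{1+\dot x_F^2}}\,dz,\qquad T=\frac{FL}{m}.
\end{equation}
Thus $m$ is the area of one period and $T$ is the mean value of $|\wh\nabla z|^2$. Using $w(x_F)=F\sqrt{1+\dot x_F^2}$ we find
\begin{equation}
\label{eq:J}
J\leq m\qquad\text{and}\qquad J=2\int_{\{w>F\}}\sqrt{w^2-F^2}\,dx\leq2V.
\end{equation}

\section{Deformations of the product metric}
\label{sec:def}

In this section we fix a cross-section $Y$ and a flux $F\in(0,w(0))$. For a smooth function $p(x,z)$ with compact support in $(-\ell,\ell)\times(0,L)$, define
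\begin{equation}
\label{eq:density}
\cE(p)=\frac{n}{n-1}\,p^2+\frac1\rho\left(\pr_xp+n\frac{r'}{r}\,p\right)^2
\end{equation}
and
\begin{equation}
\label{eq:EI}
E(p)=\int_0^L\!\!\int_{-\ell}^{\ell}\cE(p)\,w\,dx\,dz,\qquad I(p)=\int_0^Lp(x_F(z),z)\,dz.
\end{equation}
We call $p$ \emph{admissible} if $I(p)>0$ and $\int_0^Lp(x,z)\,dz=0$ for every $x$. The function $p$ will be the rate at which the cross-section is deformed; $E$ will measure the loss of Ricci curvature, and $I$ the gain of flux.

Fix an admissible $p$, and write $E=E(p)$ and $I=I(p)$. Let
\[
P(x,z)=\int_0^zp(x,z')\,dz',\qquad\ol\cE(z)=\frac1V\int_{-\ell}^\ell\cE(p)\,w\,dx,
\]
and let $f(\cdot,z)$ be the solution with mean zero of
\begin{equation}
\label{eq:f}
\Lap_Yf=\ol\cE(z)-\cE(p).
\end{equation}
The functions $P$, $\ol\cE$ and $f$ are smooth and $O(n)$-invariant on $Y\times\RR$. They all vanish for $z$ outside a compact subset of $(0,L)$, and $P$ vanishes near the poles.

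Given a small $\eps>0$ and initial values $(R_0,q_0)\in(0,\infty)\times\RR$, put
\begin{equation}
\label{eq:v}
v=\frac{nJ}{FI}\,q_0,
\end{equation}
and solve on $[0,2L]$ the system
\begin{equation}
\label{eq:Rq}
\dot R=-\eps qR,\qquad\dot q=\eps\left(R^2+\frac{v^2}{n}\,\ol\cE\right),\qquad(R,q)(0)=(R_0,q_0).
\end{equation}
In particular $\beta=\eps q$. The \emph{cell metric} with data $(R_0,q_0)$ is the metric (\ref{eq:G}) on $Y\times[0,2L]$ with this $R$ and with
\[
U=\eps vP,\qquad N=1+\eps^2v^2f.
\]
In the next two lemmas $(R_0,q_0)$ ranges over a fixed compact subset of $(0,\infty)\times\RR$. Constants may depend on this set and on $Y,F,p$, but not on $\eps$.

\subsection{Ricci curvature}

The role of the function $f$ is to spread the loss of curvature evenly over each slice, so that only its mean $\ol\cE$ has to be paid for in (\ref{eq:Rq}).

\begin{lemma}
\label{lem:ric}
For small $\eps$, the cell metric satisfies $\Ric_G\geq(n-C\eps)\,\eps^2G$.
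\end{lemma}

\begin{proof}
Write $G=R^2G_0$ with $G_0=N^2dz^2+g_z$; then $g_z=g_Y+O(\eps)$ in $C^2$. Let $Q$ be the traceless endomorphism of $TY$ with eigenvalue $p$ on $\pr_x$ and $-p/(n-1)$ on its orthogonal complement. The shape operator of the slices is $S=-\eps vN^{-1}Q$, and
\[
|Q|^2=\frac{n}{n-1}p^2,\qquad\dv_YQ=\sigma\,dx,\qquad\text{where }\sigma=\pr_xp+n\frac{r'}{r}p.
\]
Since $\cE(p)=|Q|^2+\sigma^2/\rho$, equations (\ref{eq:slices}) and (\ref{eq:f}) give
\begin{align*}
\Ric_{G_0}(e_0,e_0)&=-\eps^2v^2\big(|Q|^2+\Lap_Yf\big)+O(\eps^3)=\eps^2v^2\big(\sigma^2/\rho-\ol\cE\big)+O(\eps^3),\\
\Ric_{G_0}(e_0,X)&=-\eps v\sigma\,dx(X)+O(\eps^2)|X|,\\
\Ric_{G_0}(X,X)&=\Ric_Y(X,X)+O(\eps)|X|^2.
\end{align*}

Now apply (\ref{eq:conf}) with $\omega=\log R$, for which $\dot\omega=-\eps q$ and $\ddot\omega=-\eps^2(R^2+v^2\ol\cE/n)$. All components of $\Ric_G-\Ric_{G_0}$ are $O(\eps^2)$. In the $(e_0,e_0)$ component the terms quadratic in $d\omega$ cancel. Moreover, as the slices are minimal for $G_0$,
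\[
\Lap\omega=\nabla^2\omega(e_0,e_0)=N^{-1}\pr_z(N^{-1}\dot\omega)=\ddot\omega+O(\eps^3).
\]
That component therefore changes by $-n\ddot\omega+O(\eps^3)$, and
\[
\Ric_G(e_0,e_0)=n\eps^2R^2+\eps^2v^2\sigma^2/\rho+O(\eps^3).
\]

For a vector $Z=ae_0+X$, put $\widetilde X=X-\eps va(\sigma/\rho)\pr_x$. Completing the square,
\[
\Ric_G(Z,Z)=n\eps^2R^2a^2+\Ric_Y(\widetilde X,\widetilde X)+O(\eps)\big(\eps^2a^2+|X|^2\big).
\]
We have $G(Z,Z)=R^2(a^2+g_z(X,X))$ and $|X|^2\leq2|\widetilde X|^2+C\eps^2a^2$. Since $\Ric_Y$ is positive definite, for small $\eps$ it follows that
\[
\Ric_G(Z,Z)-n\eps^2G(Z,Z)\geq\Ric_Y(\widetilde X,\widetilde X)-C\eps|\widetilde X|^2-C\eps^3a^2\geq-C\eps^3a^2.
\]
As $R$ is bounded below, this proves the lemma.
\end{proof}

\subsection{Flux}

The amplitude (\ref{eq:v}) is chosen so that the two terms of (\ref{eq:flux}) cancel over a period. Set
\begin{equation}
\label{eq:kappa}
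\kappa=\frac{nJ^2E}{F^2I^2VL}.
\end{equation}

\begin{lemma}
\label{lem:return}
Let $x(z)$ solve the minimal hypersurface equation of the cell metric, with $x(0)=0$, $\dot x(0)>0$ and $\Phi(0)=\Phi_0$. Suppose that $\mu=\eps+|\Phi_0-F|$ is small. Then $x$ exists on $[0,2L]$, where $x=x_F+O(\mu)$ in $C^1$, and it has a zero $L_0=L+O(\mu)$ with $\dot x(L_0)>0$. Moreover,
\begin{align*}
\Phi(L_0)&=\Phi_0+O(\eps\mu),\\
R(L_0)&=R_0-\eps Lq_0R_0+O(\eps\mu),\\
q(L_0)&=q_0+\eps L(R_0^2+\kappa q_0^2)+O(\eps\mu).
\end{align*}
\end{lemma}

\begin{proof}
The solution $x_F$ stays in a compact subset of $(-\ell,\ell)$ and has a simple zero at $L$. The equation for $x$ is an $O(\eps)$ perturbation of the equation for $x_F$, and the initial data differ by $O(\mu)$. This gives the statements about $x$ and $L_0$.

On $[0,2L]$ we have $(R,q)=(R_0,q_0)+O(\eps)$, $b=1+O(\eps)$, $\Phi=F+O(\mu)$ and $\pr_z\log b=\eps vp+O(\eps^2)$. Integrating (\ref{eq:flux}) thus gives
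\[
\Phi(L_0)-\Phi_0=\eps(-nq_0J+vFI)+O(\eps\mu)=O(\eps\mu).
\]
The other two formulae follow by integrating (\ref{eq:Rq}), because
\[
\frac{v^2}{n}\int_0^L\ol\cE\,dz=\frac{v^2E}{nV}=L\kappa q_0^2.\qedhere
\]
\end{proof}

\subsection{The Rayleigh quotient}

We now stack about $1/\eps$ cells. Let $\iota$ be the involution $(x,\theta,z)\mapsto(-x,\theta,-z)$ of $Y\times\RR$, where $\theta\in S^{n-1}$.

\begin{proposition}
\label{prop:stack}
Let $p$ be admissible and suppose that
\[
\lambda'>n\left(T+\frac{2E}{FI^2}\right).
\]
Then there is a constant $C$ such that for all small $\eps>0$ there exist $z_*>0$, a smooth metric $G$ of the form (\ref{eq:G}) on $Y\times[-z_*,z_*]$, and a minimal hypersurface $\Sigma_*=\{x=x(z),\,|z|\leq z_*\}$, with the following properties:
\begin{enumerate}[(i)]
\item $G$ and $\Sigma_*$ are invariant under $\iota$, and $\Ric_G\geq(n-C\eps)\eps^2G$. Also $R\leq1$ and $|U|\leq C\eps$.
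\item Near $z=z_*$ we have $G=R^2(dz^2+g_Y)$ with $\dot\beta=\eps^2R^2$. At $z=z_*$ we have $0<\beta\leq C\eps$, $x=0$, $\dot x>0$ and $|\Phi-F|\leq C\eps$.
\item There is a smooth odd function $\phi(z)$ such that $\int_{\Sigma_*}|\wh\nabla\phi|^2<\lambda'\int_{\Sigma_*}\phi^2$ with respect to the metric $\eps^2G$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\Lambda=\kappa+1$, and let $s(t)$ solve $ds/dt=\sqrt\Lambda\,(\cos s)^{1/\Lambda}$ with $s(0)=0$, for as long as $|s|<\pi/2$. The functions
\[
\ol R=(\cos s)^{1/\Lambda},\qquad\ol q=\Lambda^{-1/2}\,\ol R\tan s
\]
then satisfy
\begin{equation}
\label{eq:limit}
\frac{d\ol R}{dt}=-\ol q\,\ol R,\qquad\frac{d\ol q}{dt}=\ol R^2+\kappa\ol q^2,\qquad(\ol R,\ol q)(0)=(1,0).
\end{equation}
Fix $s_0\in(0,\pi/2)$, to be chosen below independently of $\eps$. Define $t_0$ by $s(t_0)=s_0$, and set $t_j=\eps Lj$ and $j_*=\lfloor t_0/(\eps L)\rfloor$.

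Start with $z_0=0$ and $(\Phi_0,R_0,q_0)=(F,1,0)$. Given $z_j$ and $(\Phi_j,R_j,q_j)$, take the cell metric with data $(R_j,q_j)$ and the solution of Lemma \ref{lem:return} with initial flux $\Phi_j$, both translated so as to begin at $z_j$. Use them up to the zero $z_{j+1}$ provided by that lemma, and let $(\Phi_{j+1},R_{j+1},q_{j+1})$ be the values of $(\Phi,R,q)$ there. Near each $z_j$ the functions $P,f,\ol\cE$ of both adjacent cells vanish. Hence $R$, $q$ and $x$ solve the same equations on both sides of $z_j$, and the pieces join smoothly.

To see that this can be continued up to $j=j_*$, let
\[
D_j=|\Phi_j-F|+|R_j-\ol R(t_j)|+|q_j-\ol q(t_j)|.
\]
As long as $D_j$ is below a small fixed constant, Lemma \ref{lem:return} applies with uniform constants, and comparison with (\ref{eq:limit}) gives
\[
D_{j+1}\leq(1+C\eps)D_j+C\eps^2.
\]
Since $D_0=0$ and $j_*=O(1/\eps)$, induction yields $D_j=O(\eps)$ for all $j\leq j_*$. In particular $\mu=O(\eps)$ in every cell, so $z_{j+1}-z_j=L+O(\eps)$ and $\eps z_j=t_j+O(\eps)$.

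Set $z_*=z_{j_*}$, and extend the metric and the hypersurface to $[-z_*,0]$ by $\iota$. The extension is smooth: near $z=0$ we have $N=1$ and $U=0$, and by uniqueness for their differential equations $R$ is even and $x$ is odd. As $q$ increases from $0$, we have $q>0$ and $R<1$ on $(0,z_*]$. Together with Lemma \ref{lem:ric}, this proves (i) and (ii).

For (iii) take $\phi(z)=\sin s(\eps z)$, so that $\dot\phi=\eps\sqrt\Lambda\,\ol R\cos s$. In the metric $\eps^2G$,
\[
|\wh\nabla\phi|^2=\frac{\dot\phi^2}{\eps^2R^2(N^2+e^{-2U}\dot x^2)}=\frac{\Lambda\cos^2s}{1+\dot x^2}+O(\eps).
\]
By (\ref{eq:area}) and (\ref{eq:mJT}), the cell $[z_j,z_{j+1}]$ contributes to $\int|\wh\nabla\phi|^2$ and to $\int\phi^2$, up to a common factor independent of $j$, the respective amounts
\[
\Lambda FL\,\ol R^n\cos^2s+O(\eps)\qquad\text{and}\qquad m\,\ol R^n\sin^2s+O(\eps),
\]
evaluated at $t_j$. Summing over $j$ gives Riemann sums in $t$, and $dt=ds/(\sqrt\Lambda\,\ol R)$. With $a=(n-1)/\Lambda$ we obtain
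\begin{equation}
\label{eq:rayleigh}
\lim_{\eps\to0}\frac{\int_{\Sigma_*}|\wh\nabla\phi|^2}{\int_{\Sigma_*}\phi^2}=\Lambda T\,\frac{\int_0^{s_0}\cos^{a+2}s\,ds}{\int_0^{s_0}\cos^as\,\sin^2s\,ds}.
\end{equation}
For $s_0=\pi/2$, an integration by parts shows that the last quotient equals $a+1$. So as $s_0\to\pi/2$ the right hand side of (\ref{eq:rayleigh}) tends to
\[
T(\Lambda+n-1)=T(n+\kappa)=nT+\frac{J^2}{mV}\cdot\frac{nE}{FI^2}\leq n\left(T+\frac{2E}{FI^2}\right),
\]
where we used (\ref{eq:J}). We choose $s_0$ so that (\ref{eq:rayleigh}) is less than $\lambda'$.
\end{proof}

\section{Minimal spheres with first eigenvalue close to $n/2$}
\label{sec:main}

\subsection{An explicit deformation}
\label{sec:explicit}

We first show that the bound of Proposition \ref{prop:stack} can be brought arbitrarily close to $n/2$.

\begin{proposition}
\label{prop:explicit}
For every $\vartheta\in(0,1)$ there exist a cross-section $Y$, a flux $F$ and an admissible function $p$ such that
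\[
T+\frac{2E(p)}{FI(p)^2}<\frac{1+\vartheta}{2-\vartheta}.
\]
\end{proposition}

\begin{proof}
\emph{Step 1: The profile.} The function $\eta(\xi)=\min(1,1/\xi)$ has $\int_0^\infty\xi^2\eta'^2\,d\xi=1$. Cutting it off near $0$ and $\infty$ and smoothing it changes this integral by arbitrarily little. We may therefore fix $\eta\in C_c^\infty(0,\infty)$ with
\[
\eta(1)=1,\qquad\int_0^\infty\xi^2\eta'^2\,d\xi<1+\vartheta.
\]
For $\gamma\in(0,1)$ put $\delta=\gamma/(n-1)$ and
\begin{equation}
\label{eq:K}
K=\int_0^\infty\left(\frac{n\gamma}{n-1}\,\eta^2+\frac{(\xi\eta'+n\delta\eta)^2}{1-\delta}\right)\xi^\gamma\,d\xi.
\end{equation}
As $\gamma\to0$ this tends to $\int\xi^2\eta'^2$, so we can fix $\gamma$ with $K<1+\vartheta$. We also fix $\chi\in C_c^\infty(0,\pi)$ with $0\leq\chi\leq1$ and $\int_0^\pi\chi(\alpha)\sin\alpha\,d\alpha>2-\vartheta$.

Let $r_0$ be a smooth positive even function on $(-1,1)$ with $r_0''<0$, such that
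\[
r_0(x)=(1-|x|)^\delta\qquad\text{for }|x|\geq1/2.
\]
For the moment we compute $x_F$, $T$, $E$ and $I$ with $r=r_0$ and $w=r_0^{n-1}$, postponing the smoothing of the poles to Step 5. In terms of $y=1-|x|$, for $y\leq1/2$ we have
\begin{equation}
\label{eq:power}
w=y^\gamma,\qquad\frac{\pr_yr}{r}=\frac\delta y,\qquad\rho=\frac{\gamma(1-\delta)}{y^2}.
\end{equation}
From now on $F$ is small, and implied constants are independent of $F$.

\emph{Step 2: The periodic solution.} Put $d(z)=1-|x_F(z)|$, and define $\alpha(z)\in(0,\pi)$ by $\cot\alpha=\dot x_F$. Then $\sin\alpha=F/w(x_F)$ and $\dot\alpha=-(w'/w)(x_F)$. During one period, $\alpha$ increases from $\alpha_0=\arcsin(F/w(0))$ to $\pi-\alpha_0$ and then decreases back. For small $F$ it thus sweeps across $\supp\chi$ exactly twice. Where $d\leq1/2$ we have
\begin{equation}
\label{eq:neck}
\sin\alpha=Fd^{-\gamma},\qquad|\dot\alpha|=\gamma/d.
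\end{equation}
It follows that the part of a period on which $d\leq1/2$ has length at most $\pi/\gamma$. The rest has length $O(F)$, since there $|\dot x_F|$ is comparable to $1/F$. So $L$ is bounded, while $m$ is bounded below by (\ref{eq:J}). Hence
\begin{equation}
\label{eq:Tsmall}
T=O(F).
\end{equation}

Let $\mathcal{Z}$ be the set of $z\in[0,L]$ with $\alpha(z)\in\supp\chi$. On $\mathcal{Z}$ the function $\sin\alpha$ is bounded below, so $w(x_F)$ is comparable to $F$ and $d$ is comparable to $F^{1/\gamma}$. By (\ref{eq:neck}), $\mathcal{Z}$ has measure
\begin{equation}
\label{eq:Z}
|\mathcal{Z}|=O(F^{1/\gamma}).
\end{equation}

\emph{Step 3: A deformation that follows the necks.} For $z\in[0,L]$ let $a(z)=\chi(\alpha)\,|\dot\alpha|\sin\alpha$, and define
\begin{equation}
\label{eq:p0}
p_0(x,z)=a(z)\,\eta\!\left(\frac{1\mp x}{d(z)}\right)\qquad\text{when }\pm x_F(z)\geq0.
\end{equation}
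The function $a$ is supported in $\mathcal{Z}$, which avoids the zeros of $x_F$. So $p_0$ is smooth and compactly supported in $(-1,1)\times(0,L)$, and $1-|x|$ is comparable to $F^{1/\gamma}$ on its support. Since $\eta(1)=1$,
\begin{equation}
\label{eq:I0}
I(p_0)=\int_0^La\,dz=2\int_0^\pi\chi(\alpha)\sin\alpha\,d\alpha>2(2-\vartheta).
\end{equation}
On $\mathcal{Z}$ we have $a=\chi(\alpha)\gamma Fd^{-1-\gamma}$ by (\ref{eq:neck}). Using (\ref{eq:power}) and substituting $y=\xi d$, we find
\[
\int\cE(p_0)\,w\,dx=\frac{K}{\gamma}\,a^2d^{1+\gamma}=KF\chi(\alpha)\,a\leq KFa.
\]
Therefore
\begin{equation}
\label{eq:E0}
E(p_0)\leq KF\,I(p_0).
\end{equation}

\emph{Step 4: Removing the mean.} We undo the deformation while the hypersurface is far from the poles. Let $\ol p(x)=\int_0^Lp_0\,dz$, which vanishes for $|x|\leq1/2$. The density $\cE(p)$ is a nonnegative quadratic form in $(p,\pr_xp)$ whose coefficients depend only on $x$. So by Cauchy--Schwarz,
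\[
\int\cE(\ol p)\,w\,dx\leq|\mathcal{Z}|\,E(p_0).
\]
Since $|\dot x_F|\leq w(0)/F$, we have $|x_F|\leq1/2$ on the interval $(0,F/(2w(0)))$. This interval thus lies in $(0,L/4)$ and is disjoint from $\mathcal{Z}$. Choose a smooth function $\zeta$ compactly supported in it, with $\int\zeta=1$ and $\int\zeta^2=O(1/F)$, and set
\[
p(x,z)=p_0(x,z)-\zeta(z)\,\ol p(x).
\]
The correction vanishes along the curve $x=x_F(z)$, so $I(p)=I(p_0)$ and $p$ is admissible. The two terms of $p$ have disjoint supports, so (\ref{eq:Z}) gives
\[
E(p)\leq\big(1+O(F^{1/\gamma-1})\big)E(p_0).
\]
Combining this with (\ref{eq:Tsmall}), (\ref{eq:I0}) and (\ref{eq:E0}), we obtain
\[
T+\frac{2E(p)}{FI(p)^2}\leq O(F)+\big(1+O(F^{1/\gamma-1})\big)\frac{K}{2-\vartheta}.
\]
As $\gamma<1$ and $K<1+\vartheta$, we may fix $F$ so small that the required inequality holds.

\emph{Step 5: The poles.} Choose $\ell_1<1$ so that $(-\ell_1,\ell_1)$ contains both the range of $x_F$ and the projection of $\supp p$. Choose $c>0$ with $c|r_0'(\ell_1)|<1$, and let $r=cr_0$ on $[-\ell_1,\ell_1]$. As in Lemma \ref{lem:cap}, the metric $dx^2+r^2g_{S^{n-1}}$ on this band is that of a hypersurface of revolution in $\RR^{n+1}$, generated by a concave graph over the axis with nonvanishing curvature. Continue this arc symmetrically, with nonvanishing curvature, until it meets the axis at both ends in arcs of circles centred on the axis. This defines a cross-section $Y$, for which we take $w=(r/c)^{n-1}$. On the band, the functions $w$, $r'/r$ and $\rho$ are those used above. Hence $x_F$, $T$, $E(p)$ and $I(p)$ are unchanged.
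\end{proof}

\subsection{Closing the hypersurface}

Beyond $z_*$ we stop restoring the flux and let it decay to zero. One parameter suffices to make the hypersurface end exactly on a pole. Recall the constant $\beta_0$ of (\ref{eq:beta0}).

\begin{lemma}
\label{lem:close}
Let $G$ and $\Sigma_*$ be as in Proposition \ref{prop:stack}. For small $\eps$, they have smooth extensions to $Y\times\RR$, invariant under $O(n)$ and $\iota$, such that:
\begin{itemize}
\item For $z\geq z_*$ we have $G=R^2(dz^2+g_Y)$ with $R\leq1$, $0<\beta\leq\beta_0$ and $\Ric_G\geq n\eps^2G$.
\item The extension $\Sigma$ of $\Sigma_*$ is an embedded minimal $n$-sphere, and $|z|>z_*$ on $\Sigma\setminus\Sigma_*$.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Step 1: A family of extensions.} Fix a smooth function $\zeta_0\geq0$ with integral $1$ and compact support in $(0,L/8)$. Let $\tau_0\in(0,\beta_0/2]$ be a constant independent of $\eps$, to be chosen in Step 4. For $\tau\in[0,\tau_0]$, continue $R$ and $\beta$ to $[z_*,\infty)$ by
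\[
\dot R=-\beta R,\qquad\dot\beta=\eps^2R^2+\tau\zeta_0(z-z_*).
\]
Then $\beta$ is positive and increasing, and $R\leq1$. The derivative of $(\beta^2+\eps^2R^2)^{1/2}$ is at most $\tau\zeta_0(z-z_*)$. So the solution exists for all $z\geq z_*$, and for small $\eps$
\begin{equation}
\label{eq:betabound}
0<\beta(z_*)\leq\beta\leq\tau+C\eps\leq\beta_0.
\end{equation}
By (\ref{eq:warp}) and (\ref{eq:beta0}) we have $\Ric_G\geq n\eps^2R^2dz^2+\beta_0^2g_Y\geq n\eps^2G$ on this region.

Continue the profile curve of $\Sigma_*$, now parametrised by its Euclidean arclength $u$ in the $(x,z)$-plane, with $u=0$ at height $z_*$. By (\ref{eq:area}) it is to be a geodesic of $(R^nw)^2(dx^2+dz^2)$, that is,
\begin{equation}
\label{eq:geod}
x_u=\cos\alpha,\qquad z_u=\sin\alpha,\qquad\alpha_u=-\frac{w'}{w}\sin\alpha-n\beta\cos\alpha.
\end{equation}
Initially $0<\alpha<\pi/2$. Let $[0,u_1)$ be the maximal interval on which $|x|<\ell$ and $0<\alpha<\pi$. On this interval $z$ is strictly increasing, and the flux $\Phi=w\sin\alpha>0$ satisfies
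\begin{equation}
\label{eq:decay}
\Phi_u=-n\beta w\cos^2\alpha.
\end{equation}
Fix constants $F<F_1<F_2<w(0)$. For small $\eps$ we then have $\Phi\leq F_1$ on $[0,u_1)$.

\emph{Step 2: Turning points.} Call $u\in[0,u_1)$ a turning point if $\alpha(u)=\pi/2$. At such a point $w=\Phi\leq F_1$, so $x\neq0$, and $\alpha_u=-w'/w$ is nonzero with the sign of $x$. Turning points are therefore isolated, and consecutive ones lie on opposite sides of the band $\{w\geq F_2\}$. In this band $\cos^2\alpha\geq1-F_1^2/F_2^2$. So by (\ref{eq:decay}), between consecutive turning points $\Phi$ drops by at least $c_1\beta$, where $\beta$ is evaluated at the earlier point and $c_1>0$ is independent of $\eps$ and $\tau$. By (\ref{eq:betabound}), the number $\cN(\tau)$ of turning points is finite.

\emph{Step 3: The end of the curve.} It follows that $x$ is eventually monotone, with a limit $x_\infty$, and that $\int_0^{u_1}|\cos\alpha|\,du<\infty$. If $x_\infty=0$, then $|\cos\alpha|$ is eventually bounded below. If $x_\infty\neq0$, then $w'/w$ eventually has a fixed sign and is bounded away from zero, so integrating the last equation of (\ref{eq:geod}) shows that $\int_0^{u_1}\sin\alpha\,du<\infty$. In both cases $u_1<\infty$, and $z$ also has a finite limit.

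Suppose that $|x_\infty|<\ell$. Then the solution of (\ref{eq:geod}) extends past $u_1$, with $\alpha(u_1)\in\{0,\pi\}$ and $|\alpha_u(u_1)|=n\beta\neq0$. Thus $\alpha$ leaves $(0,\pi)$ transversally, and all its earlier crossings of $\pi/2$ are transversal too. By smooth dependence on parameters, $\cN$ is constant near such a value of $\tau$.

\emph{Step 4: Shooting.} We compare $\cN(\tau_0)$ with $\cN(0)$. The periodic solution $x_F$ first turns at height $L/4$. By Proposition \ref{prop:stack}(ii), (\ref{eq:betabound}) and continuous dependence, we can fix $\tau_0$ so that, for all small $\eps$, the curve with $\tau=\tau_0$ reaches height $z_*+L/8$ without turning. Above that height $\beta\geq\tau_0$, so Step 2 gives
\[
\cN(\tau_0)\leq1+\frac{F_1}{c_1\tau_0}.
\]
On the other hand, for $\tau=0$ we have $\beta\leq C\eps$. As $\eps\to0$, the curve translated by $-z_*$ then converges to the graph of $x_F$ in $C^1$ on compact sets, so $\cN(0)\to\infty$.

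For small $\eps$ the function $\cN$ is therefore not constant on $[0,\tau_0]$. By Step 3, there is some $\tau$ for which $|x_\infty|=\ell$. We fix this $\tau$.

\emph{Step 5: Regularity at the pole.} Near the end of the curve $w$ decreases to $0$, and $0<\Phi\leq w$. Integrating (\ref{eq:decay}) back from $u_1$ gives, for $u$ near $u_1$,
\[
w\sin\alpha=\int_u^{u_1}n\beta w\cos^2\alpha\leq n\beta_0\,w\,(\ell-|x|).
\]
So $\sin\alpha\leq n\beta_0(\ell-|x|)$. Near its end the hypersurface is thus the graph $z=h$ of a function on a punctured neighbourhood of a pole of $Y$, and $|\nabla h|\to0$ at the pole. Hence $h$ extends to a $C^1$ function. Since $\nabla h$ is bounded and $n\geq2$, a cutoff argument shows that $h$ solves the minimal hypersurface equation weakly across the pole. It is then smooth by elliptic regularity.

Finally, extend the metric and the hypersurface to $z\leq-z_*$ by $\iota$. The complete profile curve runs from one of the lines $x=\pm\ell$ to the other, and $z$ is strictly increasing along it. It therefore generates a smoothly embedded $n$-sphere.
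\end{proof}

\subsection{Closing the ambient manifold}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $\lambda'$ with $n/2<\lambda'<\lambda$. By Proposition \ref{prop:explicit} there are $Y$, $F$ and $p$ for which the hypothesis of Proposition \ref{prop:stack} holds. For small $\eps$, let $G$ and $\Sigma$ be given by that proposition and Lemma \ref{lem:close}. We work with the metric $\eps^2G$, which has $\Ric\geq n-C\eps$.

Extend the function $\phi$ of Proposition \ref{prop:stack}(iii) to $\Sigma$ by the constants $\phi(\pm z_*)$. The extension is Lipschitz, and it has mean zero because it is odd under $\iota$. Extending leaves $\int|\wh\nabla\phi|^2$ unchanged and does not decrease $\int\phi^2$. Hence
\[
\lambda_1(\Sigma)<\lambda'.
\]

Next we check that $\lambda_1(\Sigma)$ is simple. The $O(n)$-orbits in $\Sigma$ have radius at most $C\eps$, so a nonzero function with mean zero on every orbit has Rayleigh quotient at least $(n-1)/(C\eps)^2$. Averaging over $O(n)$ commutes with $\wh\Lap$, so for small $\eps$ every first eigenfunction is invariant. Invariant eigenfunctions solve a second order ordinary differential equation along the profile curve. The Wronskian of two of them, multiplied by the volume of the orbit, is constant and tends to zero at the ends. They are therefore proportional.

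Choose $z_1>\max_\Sigma z$ and put $R_1=\eps R(z_1)\leq\eps$. Each boundary component of $(Y\times[-z_1,z_1],\eps^2G)$ is isometric to $(Y,R_1^2g_Y)$, and its principal curvatures equal $-\beta(z_1)/R_1\geq-\beta_0/R_1$. The ball $B$ of Lemma \ref{lem:cap}, with lengths scaled by $R_1$, has the same boundary metric. Its principal curvatures are at least $2\beta_0/R_1$ by (\ref{eq:beta0}), and it has $\Ric>n$ when $\eps$ is small. Attach one copy of this ball at each end. The resulting manifold is the double of $B$, which is diffeomorphic to $S^{n+1}$. By Theorem \ref{thm:glue} it carries a smooth metric with $\Ric>n-2C\eps$ that equals $\eps^2G$ near $\Sigma$.

Multiplying this metric by $1-2C\eps/n$ gives a metric with $\Ric>n$, in which $\lambda_1(\Sigma)<\lambda$ provided that $\eps$ is small. Multiplying once more by the constant $\lambda_1(\Sigma)/\lambda<1$ preserves the Ricci bound and makes the first eigenvalue equal to $\lambda$.
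\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:hemi}]
Let $g$ and $\Sigma$ be as just constructed. We first check that both sides of $\Sigma$ are diffeomorphic to $S^{n+1}_+$. The smooth $O(n)$-action on the double of $B$ is equivalent to the linear action on the unit sphere of $\RR^n\times\RR^2$, whose orbit map is the projection onto the closed unit disc in $\RR^2$. The hypersurface $\Sigma$ is the preimage of a smooth properly embedded arc, transverse to the boundary circle. An isotopy of the disc carries this arc to a diameter, and it lifts to an isotopy of the sphere carrying $\Sigma$ to an equator.

Let $\phi_1$ be a first eigenfunction of $\Sigma$. The second fundamental forms of the two sides are opposite, so one side $\Omega$ has $\int_\Sigma A(\wh\nabla\phi_1,\wh\nabla\phi_1)\geq0$. To make this inequality strict, consider the traceless tensor
\[
h=d\phi_1\otimes d\phi_1-\frac1n|\wh\nabla\phi_1|^2\,\wh g
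\]
on $\Sigma$. In a collar of $\pr\Omega$ write $g=dy^2+g_y$, where $y$ is the distance to $\Sigma$. Let $\psi(y)$ be a cutoff function supported in the collar and equal to $1$ near $y=0$. For small $t>0$, the metric $g-2ty\psi(y)h$ on $\Omega$ still has $\Ric>n$. It induces the same metric on $\Sigma$, and its second fundamental form is $A+th$. So $\Sigma$ remains minimal, with the same $\lambda_1$ and $\phi_1$, while $\int_\Sigma A(\wh\nabla\phi_1,\wh\nabla\phi_1)$ increases by
\[
t\,\frac{n-1}{n}\int_\Sigma|\wh\nabla\phi_1|^4>0.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{besse} A. L. Besse, \emph{Einstein manifolds}, Springer, Berlin, 1987.

\bibitem{BP} R. G. Bettiol and P. Piccione, \emph{Nonplanar minimal spheres in ellipsoids of revolution}, arXiv:2111.14995.

\bibitem{chen} R. Chen, \emph{Yau's first eigenvalue conjecture for embedded minimal hypersurfaces with constant scalar curvature}, arXiv:2611.26893.

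\bibitem{CS} H. I. Choi and R. Schoen, \emph{The space of minimal embeddings of a surface into a three-dimensional manifold of positive Ricci curvature}, Invent. Math. \textbf{81} (1985), 387--394.

\bibitem{CW} H. I. Choi and A. N. Wang, \emph{A first eigenvalue estimate for minimal hypersurfaces}, J. Differential Geom. \textbf{18} (1983), 559--562.

\bibitem{CN} T. H. Colding and A. Naber, \emph{Characterization of tangent cones of noncollapsed limits with lower Ricci bounds and applications}, Geom. Funct. Anal. \textbf{23} (2013), 134--148.

\bibitem{DSS} J. A. J. Duncan, Y. Sire and J. Spruck, \emph{An improved eigenvalue estimate for embedded minimal hypersurfaces in the sphere}, arXiv:2308.12235.

\bibitem{hsiang} W.-Y. Hsiang, \emph{Minimal cones and the spherical Bernstein problem, I}, Ann. of Math. (2) \textbf{118} (1983), 61--73.

\bibitem{JTZ} A. Jim\'enez, C. Tapia Chinchay and D. Zhou, \emph{A lower bound for the first eigenvalue of a minimal hypersurface in the sphere}, Rev. Mat. Iberoam. \textbf{42} (2026), 261--278.

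\bibitem{LZ} F. Li and Y. Zhao, \emph{Conformal boundary deformations under Ricci lower bounds: eigenvalue counterexamples}, arXiv:2608.25391.

\bibitem{PR} R. H. L. Pedrosa and M. Ritor\'e, \emph{Isoperimetric domains in the Riemannian product of a circle with a simply connected space form and applications to free boundary problems}, Indiana Univ. Math. J. \textbf{48} (1999), 1357--1394.

\bibitem{perelman} G. Perelman, \emph{Construction of manifolds of positive Ricci curvature with big volume and large Betti numbers}, in Comparison Geometry, MSRI Publ. \textbf{30}, Cambridge Univ. Press, 1997, 157--163.

\bibitem{reilly} R. C. Reilly, \emph{Applications of the Hessian operator in a Riemannian manifold}, Indiana Univ. Math. J. \textbf{26} (1977), 459--472.

\bibitem{RW} P. Reiser and D. J. Wraith, \emph{A generalization of the Perelman gluing theorem and applications}, arXiv:2308.06996.

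\bibitem{top} V. A. Toponogov, \emph{Evaluation of the length of a closed geodesic on a convex surface}, Dokl. Akad. Nauk SSSR \textbf{124} (1959), 282--284.

\bibitem{yau} S.-T. Yau, \emph{Problem section}, in Seminar on Differential Geometry, Ann. of Math. Stud. \textbf{102}, Princeton Univ. Press, 1982, 669--706.

\bibitem{yu} J. Yu, \emph{On the first eigenvalue of embedded minimal hypersurfaces in the unit sphere}, arXiv:2606.10962.

\bibitem{zhao} Y. Zhao, \emph{The first eigenvalue of embedded minimal hypersurfaces in the unit sphere}, arXiv:2603.20890.

\bibitem{zhu} J. J. Zhu, \emph{Minimal hypersurfaces with small first eigenvalue in manifolds of positive Ricci curvature}, J. Topol. Anal. \textbf{9} (2017), 505--532; arXiv:1512.00105.

\end{thebibliography}

\end{document}
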